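\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\A{\mathcal A}
\def\T{\mathcal T}
\def\Sol{\mathcal X}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\renewcommand{\phi}{\varphi}

\title[Sharp obstructions to bilinear control]{Sharp obstructions to the bilinear control of the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the linear and cubic Schr\"odinger equations with harmonic potential, driven by a term $u(t)K(x)\psi$. Among the potentials $K$ whose Duhamel operator is bounded on the state space, we characterise those for which the Ball-Marsden-Slemrod obstruction holds. In the energy space on $\R^3$ this covers $L^1$ controls and the Coulomb potential, and it gives the exact H\"older threshold for $K$. In dimension $d\geq2$ the attainable set is meagre even when this obstruction fails. Dimension one is different: an explicit potential makes the harmonic oscillator globally exactly controllable in the energy space. We also find the optimal smoothing exponent for the linear equation.
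\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

Let $d\geq1$ and $H=-\Delta+|x|^2$. We ask which states can be reached by the solutions of
\begin{equation}\label{GP}
\left\{\begin{aligned}
&i\partial_t\psi+H\psi=u(t)K(x)\psi-\sigma|\psi|^2\psi,\qquad (t,x)\in\R\times\R^d,\\
&\psi(0)=\psi_0\in\H^s.
\end{aligned}\right.
\end{equation}
The real potential $K$ and the constant $\sigma\in\R$ are fixed, and $u$ is a real control. The space $\H^s$ is the domain of $H^{s/2}$, with norm $\|f\|_s=\|H^{s/2}f\|_{L^2}$. The \emph{attainable set} $\A_r(\psi_0)$ consists of the values $\psi(t)$, where $u\in L^r_{loc}(\R;\R)$ and $t$ is in the maximal interval of existence.

Ball, Marsden and Slemrod \cite{BMS} proved that, for a linear drift, a bounded control operator and $r>1$, the attainable set lies in a countable union of compact sets. The case $r=1$ was settled by Boussa\"id, Caponigro and Chambrion \cite{BCC}. Dirr \cite{Dirr} extended it to non-linearities that are Lipschitz on the state space. This excludes the cubic term on $\H^1(\R^3)$. For controls that also depend on $x$, see Lampart \cite{Lampart}.

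Our starting point is the work of Chambrion and Thomann \cite{CT}. They proved the obstruction for the defocusing equation in $\H^1(\R^3)$, when $r>1$ and $H^{1/2}K$ is bounded, and in $\H^s(\R)$, when $r=2$ and $K\in\H^s$. For $\sigma=0$, $r=2$, even $s$ and regular $K$, they showed that $\psi-e^{itH}\psi_0$ gains $\beta$ derivatives for every $\beta<1/2$. In \cite{CT2} they treated $K=\mathbf 1_{|x|\leq1}\log|x|$ on $\R^3$, again for $r>1$.

In the opposite direction, Beauchard and Laurent \cite{BL} obtained local exact controllability on an interval. They work in a space on which $K$ is unbounded while its Duhamel operator is bounded. Boussa\"id and Duca \cite{BD} carried this method to lower regularity. For the harmonic oscillator they controlled a linearised system, and left open the construction of a potential giving local exact controllability. On the circle, small-time global results are due to Buffe, Duca and Robert \cite{BDR} and to Nersesyan \cite{N26}. We refer to \cite{BDR} also for a low-regularity obstruction on the circle, due to Robert and Thomann.

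We assume only that the Duhamel operator of $K$ is bounded, and ask whether an obstruction must then hold. The answer is yes for $d\geq2$ and no for $d=1$. Throughout,
\begin{equation}\label{range}
s\geq0,\qquad 1\leq r\leq2,\qquad\text{and}\qquad s>d/2-1\ \text{ if }\sigma\neq0 .
\end{equation}
Controls in $L^r_{loc}$ with $r>2$ are included in the case $r=2$.

\subsection{A criterion for the Ball-Marsden-Slemrod obstruction}

We call a real tempered distribution $K$ \emph{$(s,r)$-admissible} if
\begin{equation}\label{adm}
\Big\|\int_0^{2\pi}e^{-itH}Kf(t)\,dt\Big\|_s\leq C\|f\|_{L^r(0,2\pi;\H^s)}
\end{equation}
for all finite combinations $f$ of Hermite functions with coefficients in $L^r(0,2\pi)$. This is the usual notion of linear control theory \cite{TW}. It makes \eqref{GP} locally well-posed (Proposition~\ref{WP}). For a Hermite function $h$, define
$$\T_h:L^r(0,2\pi;\C)\longrightarrow\H^s,\qquad \T_hu=\int_0^{2\pi}u(t)e^{-itH}Kh\,dt .$$

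\begin{thm}\label{thmA}
Let $K$ be $(s,r)$-admissible. The following are equivalent.
\begin{enumerate}[$(a)$]
\item For every $\psi_0\in\H^s$, the set $\A_r(\psi_0)$ is contained in a countable union of compact subsets of $\H^s$.
\item $\T_h$ is compact for every Hermite function $h$.
\end{enumerate}
They always hold if $r=1$ or $s=0$. If they hold and $r>1$, then $\A_r(\psi_0)$ is itself a countable union of compact sets.
\end{thm}

For $r=1$, admissibility means that $K$ is bounded on $\H^s$. For $r=2$, let $P_\lambda$ be the eigenprojectors of $H$. The eigenvalues are integers, so by Plancherel's formula in time
\begin{equation}\label{r2}
\eqref{adm}\iff\sup_\lambda\|P_\lambda K\|_{\H^s\to\H^s}<\infty,\qquad \T_h\text{ compact}\iff\|P_\lambda Kh\|_s\to0 .
\end{equation}

In the energy space the criterion gives the following. We write $C^\alpha$ for the bounded $\alpha$-H\"older functions.

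\begin{thm}\label{thmB}
Let $d=3$, $s=1$ and $\sigma\in\R$. In each of the following cases $K$ is $(1,r)$-admissible and $(a)$ holds.
\begin{enumerate}[$(i)$]
\item $r=1$, $K\in L^\infty$ and $\nabla K\in L^\infty+L^3$.
\item $r=2/(2-\gamma)$ with $0<\gamma\leq1$, and $|K|+|x||\nabla K|\leq C|x|^{-\gamma}$ on $\R^3\setminus\{0\}$.
\item $1<r\leq2$ and $\la x\ra K\in C^\alpha$ for some $\alpha>1/r$.
\end{enumerate}
The exponent in $(iii)$ is optimal. If $\la x\ra K\in C^{1/r}$, then $K$ is still admissible, but $(a)$ fails for some compactly supported $K\in C^{1/r}$.
\end{thm}

Case $(i)$ takes the three-dimensional theorem of \cite{CT} to $L^1$ controls, with no decay of $K$ and either sign of $\sigma$. Case $(ii)$ contains the potential of \cite{CT2} for every $r>1$. It also contains $K=1/|x|$ with $L^2$ controls, which is critical for the scaling. Case $(iii)$ and its optimality hold in every dimension allowed by \eqref{range} with $s=1$.

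\subsection{Non-controllability in dimension $d\geq2$}

When $(b)$ fails, compactness is lost. An obstruction of another kind remains. Since the mass is conserved, we state it in the spheres
$$S^s=\big\{\phi\in\H^s:\ \|\phi\|_{L^2}=\|\psi_0\|_{L^2}\big\}.$$

\begin{thm}\label{thmC}
Let $d\geq2$, let $K$ be any $(s,r)$-admissible potential, and let $\psi_0\in\H^s\setminus\{0\}$. Then $\A_r(\psi_0)\cap S^s$ is meagre in $S^s$. If $s>0$ and $r>1$, then $\A_r(\psi_0)\cap S^{s_1}$ is also meagre in $S^{s_1}$ for $s\leq s_1<s+\min\big(\frac s4,\frac1{8r'}\big)$.
\end{thm}

Thus the method of \cite{BL} cannot succeed for \eqref{GP} when $d\geq2$, whatever the potential. The proof compares covering numbers. This idea comes from Shirikyan \cite{Shi}. Nersesyan and Nersisyan \cite{NN} applied it to the linear Schr\"odinger equation on bounded domains, with smooth potentials and $W^{1,1}_{loc}$ controls. The new ingredient here is Lemma~\ref{stab}, which needs only admissibility.

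\subsection{Exact controllability in dimension $d=1$}

Let $(h_k)_{k\geq0}$ be the normalised Hermite functions on $\R$.

\begin{thm}\label{thmD}
Let $d=1$, $1\leq s<3/2$ and $K(x)=x^{s-3/2}\mathbf 1_{x>0}$. Then $K$ is $(s,2)$-admissible. Let $\phi_0,\phi_1\in\H^s$ have the same $L^2$ norm.
\begin{enumerate}[$(i)$]
\item If $\sigma=0$, there are $T>0$ and $u\in L^2(0,T;\R)$ steering $\phi_0$ exactly to $\phi_1$.
\item If $\sigma\in\R$, then $\eps\phi_0$ can be steered exactly to $\eps\phi_1$ for all small enough $\eps>0$. Moreover there is $\delta=\delta(s,\sigma)>0$ such that this can be done in time $2\pi$ whenever $\eps\leq\delta$ and $\|\phi_j-h_0\|_s\leq\delta$ for $j=0,1$.
\end{enumerate}
\end{thm}

So one control and the potential $x^{-1/2}\mathbf 1_{x>0}$ give global exact controllability of the harmonic oscillator in the energy space. This supplies an example of the kind sought in \cite{BD}, and shows that Theorem~\ref{thmC} is false for $d=1$. The local step follows \cite{BL}. The approximate step is a variant of the Lie algebraic method of \cite{CMSB,BCCS}. The two are combined as in \cite{N10}.

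\subsection{The optimal smoothing property for the linear equation}

\begin{thm}\label{thmE}
Let $\sigma=0$, $s\geq0$ and $1<r\leq2$. Assume that multiplication by $\la x\ra K$ is bounded on $\H^s$.
\begin{enumerate}[$(i)$]
\item For $\psi_0\in\H^s$ and $u\in L^r_{loc}$, we have $\psi-e^{itH}\psi_0\in\mathcal C(\R;\H^{s+1/r'})$. For all $T,M>0$, its values for $|t|\leq T$ and $\|u\|_{L^r(-T,T)}\leq M$ form a relatively compact subset of $\H^{s+1/r'}$.
\item If $K\neq0$ and $\beta>1/r'$, there are $\psi_0\in\H^s$ and $u\in L^r(0,1)$ such that $\psi-e^{itH}\psi_0\notin L^\infty(0,1;\H^{s+\beta})$.
\end{enumerate}
\end{thm}

The bounds on $x^j\partial^\ell K$, $|j|+|\ell|\leq s+1$, used in \cite{CT} imply our hypothesis. Hence their result holds at the endpoint $\beta=1/2$, it extends to all real $s$, and this endpoint is optimal for every $K\neq0$.

\begin{rem}
Admissibility is sufficient for well-posedness but not necessary: $K=x_1$ is not covered. For $\sigma\neq0$ we neither assume nor prove global existence, and we prove exact controllability only for small mass.
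\end{rem}

\subsection{Notations}

We write $A\les B$ for $A\leq CB$, $\la x\ra=(1+|x|^2)^{1/2}$, $1/r+1/r'=1$ and $\la f,g\ra=\int f\overline g$. The dual of $\H^s$ is $\H^{-s}$. We set $\Pi_L=\sum_{\lambda\leq L}P_\lambda$, $\Pi_L^\perp=1-\Pi_L$ and $\Delta_L=\Pi_{2L}-\Pi_L$, and $E_L$ is the range of $\Pi_L$. Note that $e^{2\pi iH}=\mathrm{Id}$. If $\psi$ solves \eqref{GP} with control $u$, then $\overline\psi(T-t)$ solves it with control $u(T-t)$. We may therefore restrict to $t\geq0$.

\section{The Cauchy problem}

In this section $K$ is $(s,r)$-admissible and $I$ is a compact interval of length at most $T$. Constants may depend on $T$.

If $s>d/2-1$, Lemma~\ref{lemZ} provides $q\in(2,\infty)$ and a function space $Z$ such that
\begin{gather}
\|e^{itH}\phi\|_{L^q(I;Z)}\les\|\phi\|_s,\label{str}\\
|\sigma|\,\big\||\psi|^2\psi-|\chi|^2\chi\big\|_{s'}\les|\sigma|\big(\|\psi\|_Z^2+\|\chi\|_Z^2\big)\|\psi-\chi\|_{s'},\qquad0\leq s'\leq s.\label{cub}
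\end{gather}
Otherwise $\sigma=0$, and we put $q=4$ and $\|\cdot\|_Z=0$. Let $Y(I)=\mathcal C(I;\H^s)\cap L^q(I;Z)$. A solution is an element of $Y(I)$ which satisfies
\begin{equation}\label{duh}
\psi(t)=e^{itH}\psi_0-i\int_0^te^{i(t-\tau)H}\big(uK\psi-\sigma|\psi|^2\psi\big)d\tau .
\end{equation}

Apply \eqref{adm} to $f=\mathbf 1_{[0,1/L]}\phi$. Since $|\int_0^{1/L}e^{-it\lambda}dt|\geq1/(2L)$ for $0<\lambda\leq L$, we get
\begin{equation}\label{KL}
\|\Pi_LK\phi\|_s\les L^{1/r'}\|\phi\|_s,\qquad L\geq1.
\end{equation}
Summing over dyadic blocks, $K$ extends to a bounded map $\H^s\to\H^{s-2}$, so \eqref{duh} makes sense. By density and translation,
\begin{equation}\label{admI}
\Big\|\int_Ie^{-itH}Kf\,dt\Big\|_s\les\|f\|_{L^r(I;\H^s)}\qquad\text{for all }f\in L^r(I;\H^s).
\end{equation}

We say that $\psi:I\to\H^s$ has \emph{size at most $B$} if $a(t)=e^{-itH}\psi(t)$ satisfies
$$\|a(t)\|_s\leq B,\qquad\|a(t)-a(\tau)\|_s\leq B\Big(\int_\tau^tm\Big)^{1/r}\quad(\tau\leq t),$$
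for some $m\geq0$ with $\int_Im\leq1$. By \eqref{admI}, the function $\int_{t_0}^te^{i(t-\tau)H}(Kf+F)d\tau$ has size $\les\|f\|_{L^r\H^s}+\|F\|_{L^1\H^s}$. The next lemma uses the dyadic arguments of Christ and Kiselev \cite{CK} and of Young \cite{Young}.

\begin{lem}\label{dyad}
Let $\psi$ have size at most $B$. Then $\|\psi\|_{Y(I)}\les B$. If $s>0$, $L\geq2$ and $f\in L^r(I;E_L)$, then
\begin{equation}\label{high}
\Big|\int_I\la K\Pi_L^\perp\psi,f\ra\,dt\Big|\les B\,L^{-s}(\log L)\,\|f\|_{L^r(I;\H^s)}.
\end{equation}
\end{lem}

\begin{proof}
Normalise $\|f\|_{L^r\H^s}\leq1$, and take $f=0$ for the first claim. For $n\geq0$, cut $I$ into $2^n$ intervals of equal mass for the measure $(m+|I|^{-1}+\|f\|_s^r)dt$. These partitions are nested. Let $a_n$ be the step function equal on each interval to the value of $a$ at its left end. Then
$$\sup_I\|a-a_n\|_s+\sup_I\|a_{n+1}-a_n\|_s\les B2^{-n/r}.$$
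Using \eqref{str} on each interval gives $\|e^{itH}(a_{n+1}-a_n)\|_{L^qZ}\les B2^{n/q-n/r}$. This is summable because $q>r$, which proves the first claim.

Let $\Lambda=2^jL$ with $j\geq0$. We have $\la K\Delta_\Lambda\psi,f\ra=\la\Delta_\Lambda a,e^{-itH}Kf\ra$ and $\|\Delta_\Lambda b\|_{-s}\leq\Lambda^{-s}\|b\|_s$. If $b$ is constant on the intervals of the $n$-th partition, then \eqref{admI} on each of them gives
$$\Big|\int_I\la\Delta_\Lambda b,e^{-itH}Kf\ra\,dt\Big|\les2^n\,2^{-n/r}\Lambda^{-s}\sup_I\|b\|_s .$$
Since $r\leq2$, each of $a_0$ and $a_{n+1}-a_n$ contributes $\les B\Lambda^{-s}$. By \eqref{KL}, the remainder $a-a_n$ contributes $\les B2^{-n/r}\Lambda^{-s}\Lambda^{1/r'}$, which is at most $B\Lambda^{-s}$ once $2^n\geq\Lambda$. The total is $\les B\Lambda^{-s}\log\Lambda$, and we sum over $j$.
\end{proof}

\begin{prop}\label{WP}
For $\psi_0\in\H^s$ and $u\in L^r_{loc}$, equation \eqref{GP} has a unique maximal solution. On compact subintervals it depends continuously on $(\psi_0,u,\sigma)$. If $s>0$, its $L^2$ norm is constant. If $\sigma=0$, it is global, and the propagator $U_u(t,\tau)$, $t,\tau\in I$, is bounded on $\H^s$ in terms of $T$ and $\|u\|_{L^r(I)}$.
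\end{prop}

\begin{proof}
Let $\Phi(\psi)$ be the right-hand side of \eqref{duh}. By Lemma~\ref{dyad} and \eqref{cub}, in $Y=Y(I)$,
\begin{equation}\label{contr}
\|\Phi(\psi)-\Phi(\chi)\|_Y\les\Big(\|u\|_{L^r(I)}+|\sigma||I|^{1-2/q}\big(\|\psi\|_Y^2+\|\chi\|_Y^2\big)\Big)\|\psi-\chi\|_Y,
\end{equation}
and $\|\Phi(0)\|_Y\les\|\psi_0\|_s$. The contraction principle on short intervals gives existence, uniqueness and continuous dependence.

If $y=y_0-i\int_0^te^{i(t-\tau)H}uKy\,d\tau$, then \eqref{admI} gives $\|y(t)\|_s^r\les\|y_0(t)\|_s^r+\int_0^t|u|^r\|y\|_s^r$. By Gr\"onwall's lemma,
\begin{equation}\label{gron}
\|y\|_{L^\infty(I;\H^s)}\leq C(T,\|u\|_{L^r(I)})\|y_0\|_{L^\infty(I;\H^s)}.
\end{equation}
The same holds backwards in time. This settles the case $\sigma=0$.

Finally, since $K$ is real,
$$\|\Pi_L\psi(t)\|_{L^2}^2-\|\Pi_L\psi_0\|_{L^2}^2=2\operatorname{Im}\int_0^t\big\la uK\Pi_L^\perp\psi-\sigma|\psi|^2\psi,\Pi_L\psi\big\ra\,d\tau .$$
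For $s>0$ the right-hand side tends to $0$ as $L\to\infty$, by \eqref{high} and dominated convergence.
\end{proof}

For $u\in L^r(0,2\pi)$, the operator $B_u=\int_0^{2\pi}u(t)e^{-itH}Ke^{itH}dt$ is bounded on $\H^s$.

\begin{lem}\label{small}
Let $h$ be a Hermite function. There is $C>0$ such that the following holds for all small $\rho>0$. If $\|\psi_0-h\|_s$, $|\sigma|$ and $\|u\|_{L^r(0,2\pi)}$ are at most $\rho$, the solution exists on $[0,2\pi]$, and
$$\psi(2\pi)=\psi_0-iB_uh+R(u),\qquad\|R(0)\|_s\leq C|\sigma|,\qquad\|R(u)-R(v)\|_s\leq C\rho\|u-v\|_{L^r}$$
for $u,v$ in this ball.
\end{lem}

\begin{proof}
By \eqref{contr}, $\Phi$ is a contraction on a fixed ball of $Y([0,2\pi])$. Its fixed points satisfy $\|\psi_u-e^{itH}h\|_Y\les\rho$ and $\|\psi_u-\psi_v\|_Y\les\|u-v\|_{L^r}$. Now apply \eqref{admI} and \eqref{cub} to
\[R(u)=-i\int_0^{2\pi}e^{-itH}\big(uK(\psi_u-e^{itH}h)-\sigma|\psi_u|^2\psi_u\big)dt.\qedhere\]
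\end{proof}

The substitution $\psi=\eps\phi$ replaces $\sigma$ by $\sigma\eps^2$. So the lemma applies to any $\sigma$, for data close to $\eps h$ with $\eps$ small.

Fix $\psi_0$. Let $\Sol_{T,M}$ be the set of pairs $(u,\psi)$, where $\psi$ is a solution on $[0,T]$ with control $u$, and $\|u\|_{L^r(0,T)}\leq M$, $\|\psi\|_{Y([0,T])}\leq M$. Let $A_{T,M}$ be the set of their values $\psi(t)$, $0\leq t\leq T$. The states attainable at non-negative times form the union of the $A_{T,M}$ over rational $T,M>0$. All $\psi$ in $\Sol_{T,M}$ have size $\les1$, and by \eqref{KL}
\begin{equation}\label{dt}
\|\partial_t\Pi_L\psi\|_s\les L+L^{1/r'}|u(t)|+\|\psi(t)\|_Z^2 .
\end{equation}
From now on constants may also depend on $M$.

\section{Proof of the compactness criterion}

We prove Theorem~\ref{thmA}.

\medskip
{\it The cases $r=1$ and $s=0$:} If $r=1$, then $Kh\in\H^s$ by \eqref{KL}. If $s=0$ and $h\in E_L$, then $|\la Kh,g\ra|=|\la h,\Pi_LKg\ra|\les_L\|g\|_{L^2}$, so again $Kh\in\H^s$. Hence $\|\Pi_L^\perp\T_h\|\les\|\Pi_L^\perp Kh\|_s\to0$, and $(b)$ holds.

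\medskip
{\it $(b)$ implies $(a)$:} For $(u,\psi)\in\Sol_{T,M}$ put $e_L(t)=\|\Pi_L^\perp\psi(t)\|_s$. It suffices to show that $e_L\to0$ uniformly.

Fix $L'$ and let $\phi=\Pi_{L'}\psi$. It takes values in a fixed compact subset of $E_{L'}$. Consider the right-hand side of \eqref{duh} with $\phi$ in place of $\psi$. Its values lie in a fixed compact subset of $\H^s$. This follows from $(b)$ for the control term, and from the compactness of the range of $|\phi|^2\phi$ for the cubic term. So its image under $\Pi_L^\perp$ has norm at most some $\eps(L,L')$, which tends to $0$ as $L\to\infty$. By \eqref{admI} and \eqref{cub},
$$e_L(t)\leq\eps(L,L')+C\Big(\int_0^t|u|^re_{L'}^r\Big)^{1/r}+C\int_0^t\big(\|\psi\|_Z^2+\|\phi\|_Z^2\big)e_{L'} .$$
Projection does not increase the size, so $\|\phi\|_{L^qZ}\les1$ uniformly in $L'$. Let $p=\max(r,q/(q-2))$ and $\omega(t)=\int_0^t(1+|u|^r)$. H\"older's inequality gives
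$$e_L(t)^p\leq C_0\,\eps(L,L')^p+C_0\int_0^t\omega'e_{L'}^p,$$
with $C_0$ independent of $L$, $L'$ and $(u,\psi)$. Let $\Gamma_L$ be the supremum of $e^{-2C_0\omega(t)}e_L(t)^p$ over $t\in[0,T]$ and $\Sol_{T,M}$. It is finite and non-increasing in $L$, and
$$\Gamma_L\leq C_0\,\eps(L,L')^p+\tfrac12\Gamma_{L'} .$$
Letting $L\to\infty$ and then $L'\to\infty$ gives $\Gamma_L\to0$. As $\omega\leq T+M^r$, the set $A_{T,M}$ is relatively compact.

\medskip
{\it Closedness for $r>1$:} Let $(u_n,\psi_n)\in\Sol_{T,M}$. By \eqref{dt}, the $\Pi_L\psi_n$ are equicontinuous for each $L$. The tails are uniformly small, so along a subsequence $\psi_n\to\psi$ in $\mathcal C([0,T];\H^s)$ and $u_n\rightharpoonup u$ in $L^r$. By lower semicontinuity $(u,\psi)$ satisfies the bounds defining $\Sol_{T,M}$. By \eqref{cub} we can pass to the limit in each Hermite coefficient of \eqref{duh}. Thus $(u,\psi)\in\Sol_{T,M}$, and $A_{T,M}$ is compact.

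\medskip
{\it $(a)$ implies $(b)$:} Suppose that $\T_h$ is not compact, with $Hh=\lambda h$. Then $u\mapsto B_uh=\T_h(e^{i\lambda t}u)$ is not compact on real controls. So there are $c>0$ and real $v_n$ with $\|v_n\|_{L^r}\leq1$ and $\|B_{v_n}h-B_{v_m}h\|_s\geq c$ for $n\neq m$. Use Lemma~\ref{small} with $4C\rho\leq c$, and take $\psi_0=\eps h$ with $|\sigma|\eps^2\leq\rho$. The map $F(u)=\psi(2\pi)/\eps$ is continuous on the ball $\|u\|_{L^r}<\rho$. For $u$ in this ball and small $\delta>0$,
$$\|F(u+\delta v_n)-F(u+\delta v_m)\|_s\geq c\delta/2\qquad(n\neq m).$$
Hence the preimage of a compact set is closed and has empty interior. By Baire's theorem, countably many compact sets cannot cover the range of $F$. \qed

\section{The energy space}

We prove Theorem~\ref{thmB}, by checking \eqref{adm} and $(b)$.

\medskip
{\it Case $(i)$:} Since $\H^1(\R^3)\subset L^6$, multiplication by $K$ is bounded on $\H^1$.

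\medskip
{\it Case $(ii)$:} Let $1/p=1/2+\gamma/3$. By Mehler's formula, $\|e^{itH}\|_{L^1\to L^\infty}\les|t|^{-3/2}$ for $|t|\leq\pi/4$. The Lorentz space form of the Strichartz estimates \cite[Theorem 10.1]{KT} then gives
$$\Big\|\int_0^{2\pi}e^{-itH}F\,dt\Big\|_{L^2}\les\|F\|_{L^r(0,2\pi;L^{p,2})},\qquad r=\frac2{2-\gamma}.$$
We have $(\partial_j\pm x_j)e^{-itH}=e^{\mp2it}e^{-itH}(\partial_j\pm x_j)$. So the $\H^1$ norm of the same integral is controlled by the norm of $|\nabla F|+|xF|$ in $L^rL^{p,2}$. For $F=K\phi$,
$$|\nabla F|+|xF|\les|x|^{-\gamma}\big(|\nabla\phi|+|x\phi|+|\phi|/|x|\big).$$
The bracket is $\les\|\phi\|_1$ in $L^2$ by Hardy's inequality, and $|x|^{-\gamma}\in L^{3/\gamma,\infty}$. H\"older's inequality in Lorentz spaces gives \eqref{adm}.

Let $\zeta\in\mathcal C_c^\infty$ equal $1$ near $0$, and let $K_\eps=(1-\zeta(x/\eps))K$. Then $K_\eps h\in\H^1$, so $K_\eps$ satisfies $(b)$. For $F=(K-K_\eps)h$ the bracket can be restricted to $|x|\les\eps$, where its $L^2$ norm tends to $0$. So $\T_h$ is a norm limit of compact operators.

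\medskip
{\it Case $(iii)$ and the endpoint:} Let $V=\la x\ra K\in C^\alpha$. We may assume $1/r\leq\alpha<1$. Mollifying at scale $L^{-1/2}$ gives $V=V_1+V_2$, with $\|V_1\|_{L^\infty}\les L^{-\alpha/2}$ and $\|V_2\|_{L^\infty}+\|\nabla V_2\|_{L^\infty}\les L^{(1-\alpha)/2}$. Apply Lemma~\ref{kato} to $V_1f$ with $\beta=0$, and to $V_2f$ with $\beta=1$. This gives
\begin{equation}\label{block}
\Big\|\Delta_L\int_0^{2\pi}e^{-itH}Kf\,dt\Big\|_1\les L^{(1/r-\alpha)/2}\|f\|_{L^r\H^1}.
\end{equation}
If $\alpha>1/r$, summation over dyadic $L$ gives both \eqref{adm} and $(b)$.

Let $\alpha=1/r$. The left-hand side of \eqref{block} depends only on the part $f_L$ of the Fourier series of $f$ in time with frequencies in $(L,2L]$. For $1<r\leq2$, the Hilbert-valued Littlewood-Paley inequality and Minkowski's inequality give $\sum_{L\text{ dyadic}}\|f_L\|^2_{L^r\H^1}\les\|f\|_{L^r\H^1}^2$. Hence \eqref{adm} still holds.

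\medskip
{\it Optimality:} Take $0\leq\zeta\in\mathcal C_c^\infty$, $\zeta\neq0$, and the Weierstrass-type function
$$K(x)=\zeta(x)\sum_{j\geq1}2^{-j/r}\cos(2^jx_1)\in C^{1/r}.$$
Let $h$ be the Gaussian ground state, $\lambda=2^j$ and $g_\lambda=e^{i\lambda x_1}h$. By \eqref{packet},
$$|\la Kh,e^{itH}g_\lambda\ra|=\Big|\int K(x)h(x)h(x+\lambda\sin(2t)\mathbf e_1)e^{-i\lambda x_1\cos2t}dx\Big|.$$
Let $0\leq t\leq1/\lambda$. Then $\lambda\cos2t=\lambda+O(1/\lambda)$. The functions $\zeta h\,h(\cdot+\lambda\sin(2t)\mathbf e_1)$ are bounded in $\mathcal C_c^\infty$, and their integrals are bounded below. So the $j$-th term of the series contributes at least $c\lambda^{-1/r}$ for large $j$, and all the others together contribute $O(\lambda^{-1})$. By duality in time, there is $u_\lambda$ with $\|u_\lambda\|_{L^r}=1$ and
$$|\la\T_hu_\lambda,\lambda g_\lambda\ra|\geq c'\lambda\cdot\lambda^{-1/r}\lambda^{-1/r'}=c'.$$
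But $\lambda g_\lambda$ is bounded in $\H^{-1}$ and tends weakly to $0$. So $\T_h$ is not compact, and $(a)$ fails by Theorem~\ref{thmA}. \qed

\section{The equation in dimension $d\geq2$}

We prove Theorem~\ref{thmC}. Compact subsets of $S^s$ are nowhere dense, so Theorem~\ref{thmA} settles the cases $s=0$ and $r=1$. Assume $s>0$ and $r>1$, and set
$$\eta=\tfrac14,\qquad\theta=\min(s/2,\eta/r'),\qquad s'=s-2\theta\geq0.$$
The next lemma says that, up to a small error, a trajectory is determined by about $L^{1+\eta}$ averages of the control.

\begin{lem}\label{stab}
Let $L\geq2$, $n=\lceil L^{1+\eta}\rceil$ and $t_j=jT/n$. Let $(u,\psi),(v,\chi)\in\Sol_{T,M}$ satisfy $\big|\int_0^{t_j}(u-v)\big|\leq1/n$ for $1\leq j\leq n$. Then
$$\sup_{[0,T]}\|\psi-\chi\|_{s'}\les L^{-\theta}\log L.$$
\end{lem}

\begin{proof}
Let $w=u-v$ and $W(t)=\int_0^tw$. On $[t_j,t_{j+1}]$ we have $|W|\leq1/n+(T/n)^{1/r'}\|w\|_{L^r(t_j,t_{j+1})}$. Therefore
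\begin{equation}\label{W}
\|W\|_{L^\infty}\les n^{-1/r'},\qquad\|W\|_{L^r}\les n^{-1}.
\end{equation}
Let $K_L=\Pi_LK\Pi_L$, and let $U(t,\tau)$ be the propagator of $i\partial_t+H-vK_L$ on $E_L$. It is unitary in $L^2$. Since $K_L$ satisfies \eqref{admI} uniformly in $L$, so does \eqref{gron} hold uniformly, and $U$ is uniformly bounded in $\H^s$. By interpolation it is uniformly bounded in $\H^{s'}$.

The function $z=\Pi_L(\psi-\chi)$ solves $(i\partial_t+H-vK_L)z=F_1+F_2+F_3$, with
$$F_1=wK_L\psi,\qquad F_2=\Pi_LK\big(u\Pi_L^\perp\psi-v\Pi_L^\perp\chi\big),\qquad F_3=-\sigma\Pi_L\big(|\psi|^2\psi-|\chi|^2\chi\big).$$
So $z=z_1+z_2+z_3$, where $z_k(t)=-i\int_0^tU(t,\tau)F_k\,d\tau$.

$\bullet$ By \eqref{gron}, $\|z_1\|_{L^\infty\H^s}\les\|y\|_{L^\infty\H^s}$, where $y(t)=\int_0^te^{i(t-\tau)H}F_1\,d\tau$. Integrating by parts,
$$y(t)=W(t)K_L\psi(t)+iH\int_0^te^{i(t-\tau)H}K_L(W\psi)\,d\tau-\int_0^te^{i(t-\tau)H}K_L(W\partial_\tau\Pi_L\psi)\,d\tau.$$
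We bound the first term by \eqref{KL} and the second by \eqref{admI}. In the third we insert the equation for $\partial_\tau\Pi_L\psi$, whose three parts are estimated in \eqref{dt}. We use \eqref{admI} for the two linear parts and \eqref{KL} for the cubic part. With \eqref{W} this gives
$$\|y(t)\|_s\les L^{1/r'}\|W\|_{L^\infty}+L\|W\|_{L^r}\les L^{-\eta/r'}\leq L^{-\theta}.$$

$\bullet$ Let $g\in E_L$. Apply \eqref{high} on $[0,t]$ to $\psi$ with $f=uU(\cdot,t)g$, and to $\chi$ with $f=vU(\cdot,t)g$. We obtain
$$|\la z_2(t),g\ra|\les L^{-s}(\log L)\|g\|_s\leq L^{-s}L^{(s+s')/2}(\log L)\|g\|_{-s'}.$$
Thus $\|z_2(t)\|_{s'}\les L^{-\theta}\log L$.

$\bullet$ We bound $z_3$ by \eqref{cub}. Since also $\|\Pi_L^\perp(\psi-\chi)\|_{s'}\leq2ML^{-\theta}$, we arrive at
$$\|(\psi-\chi)(t)\|_{s'}\les L^{-\theta}\log L+\int_0^t\big(\|\psi\|_Z^2+\|\chi\|_Z^2\big)\|\psi-\chi\|_{s'}\,d\tau .$$
Gr\"onwall's lemma concludes the proof.
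\end{proof}

{\it Covering the attainable set:} Let $N$ be large and $L=N^{1+\eta}$. Sort the elements of $\Sol_{T,M}$ by the integer parts of $n\int_0^{t_j}u$, $1\leq j\leq n$. There are at most $(Cn)^n$ classes. Within a class, Lemma~\ref{stab} gives
$$\|\Pi_N(\psi-\chi)(t)\|_s\leq N^\theta\|(\psi-\chi)(t)\|_{s'}\les N^{-\eta\theta}\log N .$$
Pick one element in each class. By \eqref{dt}, its curve $\Pi_N\psi$ has length $\les N$ in $\H^s$, so it is covered by $CN^2$ balls of radius $1/N$. Hence $\Pi_NA_{T,M}$ is covered by
\begin{equation}\label{count}
\exp\big(CN^{(1+\eta)^2}\log N\big)=\exp\big(o(N^2)\big)
\end{equation}
balls of $E_N$, of radius $CN^{-\eta\theta}\log N$ in $\H^s$. If $s\leq s_1<s+2\eta\theta$, which is the range in the theorem, their radius in $\H^{s_1}$ also tends to $0$.

\medskip
{\it Conclusion:} Suppose that $A_{T,M}\cap S^{s_1}$ is dense in a ball of $S^{s_1}$ centred at $\phi_*$. Choose $N_0$ large and then $\rho>0$ small. For every $y\perp E_{N_0}$ with $\|y\|_{s_1}\leq\rho$, this ball contains a point $c(y)\Pi_{N_0}\phi_*+y$, where $c(y)>0$ adjusts the mass. So $(\Pi_N-\Pi_{N_0})A_{T,M}$ is dense in the $\H^{s_1}$ ball of radius $\rho$ of $E_N\ominus E_{N_0}$. This space has dimension at least $cN^d\geq cN^2$. Comparing volumes, at least $2^{cN^2}$ balls of radius $\rho/2$ are needed to cover that ball. This contradicts \eqref{count}. So each $A_{T,M}\cap S^{s_1}$ is nowhere dense. \qed

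\begin{rem}
Here $\eta>0$ can be taken arbitrarily small. For $\sigma=0$, $s>0$ and $r>1$, the proof uses only that $K$ is symmetric and admissible, and that $\dim E_N\geq cN^\kappa$ for some $\kappa>1$. By Weyl's law, it therefore also applies to $H=1-\Delta$ on a compact manifold or a smooth bounded domain of dimension at least $3$.
\end{rem}

\section{The equation in dimension $d=1$}

We prove Theorem~\ref{thmD}. Let $a=s-3/2\in[-1/2,0)$ and $\lambda_k=2k+1$.

\medskip
{\it Admissibility:} By \eqref{r2}, we need $|\la K\phi,h_k\ra|\les\lambda_k^{-s/2}\|\phi\|_s$. Let $\zeta\in\mathcal C_c^\infty(-2,2)$ equal $1$ near $0$. The function $(1-\zeta)K$ is bounded with all its derivatives, so it is a multiplier of $\H^s$ and satisfies this estimate. For the other part,
$$\la\zeta K\phi,h_k\ra=-\int_0^2(\zeta\phi)'G_k,\qquad G_k(y)=\int_0^yx^ah_k(x)\,dx .$$
As $s\geq1$, it suffices to show that $|G_k|\les\mu^{-s}$ on $[0,2]$, where $\mu=\lambda_k^{1/2}$ is large. By \eqref{herm} and the ladder relations, $|h_k|\les\mu^{-1/2}$ and $|h_k'|\les\mu^{1/2}$ on $[0,2]$. The interval $[0,1/\mu]$ contributes $\les\mu^{-1/2-a-1}=\mu^{-s}$. On $[1/\mu,y]$, write $h_k=-h_k''/(\mu^2-x^2)$ and integrate by parts. The supremum and the total variation of $x^a/(\mu^2-x^2)$ on this interval are $\les\mu^{-a-2}$. So it contributes $\les\mu^{1/2-a-2}=\mu^{-s}$.

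\medskip
{\it Two properties of the matrix $K_{jk}=\la Kh_k,h_j\ra$:} We claim that $b_k=K_{k0}$ and $\kappa_k=K_{kk}$ satisfy
\begin{gather}
c\lambda_k^{-s/2}\leq|b_k|\leq C\lambda_k^{-s/2}\qquad(k\geq0),\label{bk}\\
\sup_{k\geq1}|\kappa_k-\kappa_{k+m}|<\kappa_0-\kappa_m\qquad(m\geq1).\label{gap}
\end{gather}
The functions $g_k=(-\partial_x)^ke^{-x^2}=(\pi2^kk!)^{1/2}h_0h_k$ satisfy $g_{k+2}=-2xg_k'-2(k+1)g_k$. Integrating against $x^a$ on $(0,\infty)$ gives
$$b_{k+2}=-\frac{k-a}{\sqrt{(k+1)(k+2)}}\,b_k .$$
We have $b_0,b_1>0$ and $k-a>0$, so no $b_k$ vanishes. Moreover $|b_{k+2}/b_k|=1-s/k+O(k^{-2})$. This proves \eqref{bk}.

For $|\xi|<1$, Mehler's formula reads $\sum_k\xi^kh_k(x)^2=(\pi(1-\xi^2))^{-1/2}\exp\big(-\frac{1-\xi}{1+\xi}x^2\big)$. Integrating against $x^a$ and using Euler's beta integral,
$$\sum_{k\geq0}\kappa_k\xi^k=\kappa_0(1+\xi)^{a/2}(1-\xi)^{-1-a/2}=\kappa_0\int_{-1}^1\frac{d\nu(t)}{1-\xi t}.$$
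Here $\nu$ is the probability measure with density proportional to $(1+t)^{a/2}(1-t)^{-1-a/2}$. So $\kappa_k=\kappa_0\int t^kd\nu$, and for $k\geq1$
$$|\kappa_k-\kappa_{k+m}|\leq\kappa_0\int|t|(1-t^m)\,d\nu<\kappa_0\int(1-t^m)\,d\nu=\kappa_0-\kappa_m .$$
This proves \eqref{gap}.

\medskip
{\it Local exact controllability:} Let $Q\phi=\phi-\operatorname{Re}\la\phi,h_0\ra h_0$. We have
$$-iB_uh_0=-i\sum_{k\geq0}b_k\Big(\int_0^{2\pi}u(t)e^{-2ikt}dt\Big)h_k .$$
By \eqref{bk}, this is an isomorphism from the real $\pi$-periodic functions of $L^2(0,2\pi)$ onto $Q\H^s$. Let $J$ be its inverse.

Suppose that $\|\phi_j-h_0\|_s\leq\delta_0$ and $|\sigma|\leq\delta_0$. Use Lemma~\ref{small} with $h=h_0$ and $\psi_0=\phi_0$. If $\rho$ is small and $\delta_0\ll\rho$, the map
$$u\longmapsto JQ\big(\phi_1-\phi_0-R(u)\big)$$
is a contraction of the ball of radius $\rho$. Its fixed point gives $Q\psi(2\pi)=Q\phi_1$. The states $\psi(2\pi)$ and $\phi_1$ have the same mass, and $\operatorname{Re}\la\cdot,h_0\ra$ is positive at both. So they are equal. Rescaling by $\eps$ proves the second statement of $(ii)$.

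\medskip
{\it Approximate controllability in $\H^s$ for $\sigma=0$:} Let $G$ be the closure, in the operator norm of $\H^s$, of the finite products of operators $U_u(2\pi,0)$ with $u\in L^2$. Such products are the propagators of concatenated controls. Let $\mathfrak g$ be the set of bounded operators $X$ on $\H^s$ with $e^{\tau X}\in G$ for all $\tau\in\R$. By the Lie product and commutator formulas, $\mathfrak g$ is a closed real Lie algebra.

By \eqref{duh} and \eqref{admI}, $U_{u/n}(2\pi,0)=\mathrm{Id}-iB_u/n+O(n^{-2})$ in operator norm. Taking $n$-th powers shows that $iB_u\in\mathfrak g$ for all real $u$.

Let $E_{jk}=\la\cdot,h_k\ra h_j$. Choosing $u$ constant, and then $u$ proportional to $\operatorname{Re}(ze^{2imt})$ with $z\in\C$ and $m\geq1$, we see that $\mathfrak g$ contains
$$D=i\sum_k\kappa_kE_{kk},\qquad X=i\sum_kK_{k+m,k}\big(zE_{k+m,k}+\overline zE_{k,k+m}\big).$$
The coefficients $K_{k+m,k}$ are bounded in $k$, by admissibility. The operator $-(\kappa_0-\kappa_m)^{-2}(\operatorname{ad}D)^2$ multiplies the $k$-th term of $X$ by $(\kappa_k-\kappa_{k+m})^2/(\kappa_0-\kappa_m)^2$. By \eqref{gap}, its iterates applied to $X$ converge in norm to the term $k=0$. Since $b_m\neq0$,
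$$i\big(zE_{m0}+\overline zE_{0m}\big)\in\mathfrak g\qquad\text{for all }m\geq1,\ z\in\C .$$
For $m\leq n$ these elements generate $\mathfrak{su}(n+1)$. So $G$ contains $SU(n+1)$, acting on the span of $h_0,\dots,h_n$ and fixing the other $h_k$. If $\|\phi\|_{L^2}=1$, an element of this group sends $\Pi_{\lambda_n}\phi$ to $\|\Pi_{\lambda_n}\phi\|_{L^2}h_0$ and leaves the tail of $\phi$ unchanged. Letting $n\to\infty$, we conclude that $\phi$ can be steered arbitrarily close to $h_0$ in $\H^s$.

\medskip
{\it Conclusion:} We may assume $\|\phi_0\|_{L^2}=\|\phi_1\|_{L^2}=1$. For $\sigma=0$, steer $\phi_0$ to $\phi_0'$ and $\overline{\phi_1}$ to $\phi_1'$, both within $\delta_0/2$ of $h_0$. By time reversal, $\overline{\phi_1'}$ can be steered to $\phi_1$. The local result joins $\phi_0'$ to $\overline{\phi_1'}$, which proves $(i)$.

Now take the coupling constant $\sigma\eps^2$ with $\eps$ small. By Proposition~\ref{WP}, the same two controls still bring $\phi_0$ and $\overline{\phi_1}$ within $\delta_0$ of $h_0$. The same argument then proves $(ii)$. \qed

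\section{Proof of the smoothing property}

We prove Theorem~\ref{thmE}. The potential $K$ is bounded on $\H^s$. By duality and interpolation it is bounded on $L^2$, so $K\in L^\infty$.

\medskip
{\it Proof of $(i)$:} We have
$$\psi(t)-e^{itH}\psi_0=-i\int_0^te^{i(t-\tau)H}\la x\ra^{-1}F\,d\tau,\qquad F=u\la x\ra K\psi\in L^r_{loc}\H^s.$$
Lemma~\ref{kato}, applied on subintervals, gives continuity in $\H^{s+1/r'}$. By the proof of Theorem~\ref{thmA}, the values $\psi(t)$ under consideration lie in a compact subset of $\H^s$. Hence $\Pi_L^\perp F\to0$ in $L^r(-T,T;\H^s)$ uniformly, and its contribution is uniformly small in $\H^{s+1/r'}$. For fixed $L$, the contribution of $\Pi_LF$ is bounded in $\H^{s+1}$, which embeds compactly in $\H^{s+1/r'}$.

\medskip
{\it Proof of $(ii)$:} Suppose the contrary. By the uniform boundedness principle,
$$p(u)=\sup_{0\leq t\leq1}\|U_u(t,0)-e^{itH}\|_{\H^s\to\H^{s+\beta}}$$
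is finite on $L^r(0,1)$. It is lower semicontinuous. By Baire's theorem it is bounded on a closed ball, of centre $u_0$ and radius $\rho$.

Choose a Schwartz function $\phi$ with $c_0=\int K|\phi|^2\neq0$. Set $g_\lambda=e^{i\lambda x_1}\phi$, $\delta=c/\lambda$ and $v=\rho\delta^{-1/r}\mathbf 1_{[0,\delta]}$, and consider
$$\Theta=\big\la\big(U_{u_0+v}(\delta,0)-U_{u_0}(\delta,0)\big)g_\lambda,\,e^{i\delta H}g_\lambda\big\ra .$$
The bound on $p$ gives $|\Theta|\les\|g_\lambda\|_s\|g_\lambda\|_{-s-\beta}\les\lambda^{-\beta}$. On the other hand, $u_0$ and $v$ are $O(\delta^{1/r'})$ in $L^1(0,\delta)$. So Duhamel's formula in $L^2$ gives
$$\Theta=-i\int_0^\delta v(t)\int K|e^{itH}g_\lambda|^2dx\,dt+O(\delta^{2/r'}).$$
By \eqref{packet}, the inner integral is within $|c_0|/2$ of $c_0$ if $c$ is small and $\lambda$ is large. Thus $|\Theta|\geq c'\lambda^{-1/r'}$ for large $\lambda$, which contradicts $\beta>1/r'$. \qed

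\appendix
\section{Some estimates for the harmonic oscillator}

We use the classical bound \cite[Chapter 1]{Than}
\begin{equation}\label{herm}
|h_k(x)|\les(2k+1)^{-1/4}\qquad\text{for }|x|\leq\tfrac12(2k+1)^{1/2}.
\end{equation}
For a Schwartz function $\phi$ and $\lambda\geq1$, the function $g_\lambda=e^{i\lambda x_1}\phi$ satisfies $\|g_\lambda\|_m\les\lambda^m$ for every real $m$. The Galilean invariance of the harmonic oscillator reads
\begin{equation}\label{packet}
e^{itH}g_\lambda(x)=c_\lambda(t)\,e^{i\lambda x_1\cos2t}\,(e^{itH}\phi)(x+\lambda\sin(2t)\mathbf e_1),\qquad|c_\lambda(t)|=1,
\end{equation}
where $\mathbf e_1=(1,0,\dots,0)$.

\begin{lem}\label{lemZ}
If $s\geq0$ and $s>d/2-1$, there are $q\in(2,\infty)$ and a space $Z$ for which \eqref{str} and \eqref{cub} hold.
\end{lem}

\begin{proof}
If $(d,s)=(1,0)$, take $q=4$ and $Z=L^\infty$. Otherwise choose $p,q\in(2,\infty)$ with $2/q+d/p=d/2$ and $sp>d$. Let $Z$ be the usual Sobolev space $W^{s,p}\subset L^\infty$. Then \eqref{str} is the Strichartz estimate for $H$ (see \cite[Section 1.3]{CT}).

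Let $1/\tilde p=1/2-1/p$, so that $H^s\subset L^{\tilde p}$. The fractional Leibniz rule
$$\|fg\|_{H^s}\les\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{W^{s,p}}\|g\|_{L^{\tilde p}}$$
and the equivalence $\|g\|_s\simeq\|g\|_{H^s}+\|\la x\ra^sg\|_{L^2}$ give $\|fg\|_s\les\|f\|_Z\|g\|_s$. The same bound holds in $L^2$, hence in $\H^{s'}$ by interpolation. It remains to write $|\psi|^2\psi-|\chi|^2\chi=\psi^2(\overline{\psi-\chi})+\overline\chi(\psi+\chi)(\psi-\chi)$.
\end{proof}

The last lemma is a form of the Kato smoothing effect. Estimates of this type are known (see \cite{BR}), and we include a proof.

\begin{lem}\label{kato}
For $\beta\geq0$ and $1\leq r\leq2$,
$$\Big\|\int_0^{2\pi}e^{-itH}\la x\ra^{-1}F\,dt\Big\|_{\beta+1/r'}\les\|F\|_{L^r(0,2\pi;\H^\beta)}.$$
\end{lem}

\begin{proof}
The case $r=1$ is clear. For $r=2$ and $\beta=0$, Plancherel's formula reduces the claim to $\|\la x\ra^{-1}P_\lambda\|_{L^2\to L^2}\les\lambda^{-1/4}$. When $d=1$ this follows from \eqref{herm}.

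When $d>1$, split an eigenfunction into $d$ orthogonal pieces. The $j$-th piece contains only products $h_{k_1}\otimes\dots\otimes h_{k_d}$ in which $k_j$ is a largest index. The sum of the indices is fixed, so distinct products remain orthogonal after multiplication by $\la x_j\ra^{-1}$. The one-dimensional bound then applies to each piece.

For even $\beta$, the Leibniz rule gives $H^{\beta/2}(\la x\ra^{-1}F)=\la x\ra^{-1}\tilde F$ with $\|\tilde F\|_{L^2}\les\|F\|_\beta$. Complex interpolation in $\beta$ and $r$ gives the remaining cases.
\end{proof}

\end{document}
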